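# Presence-only data with unknown prevalence: optimal estimation in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Presence-only data consist of a sample of positive cases and an unlabeled sample from the population. The optimal guarantees available for sparse logistic regression with such data assume that the prevalence $\pi$ of positives is known. Whether $\pi$ can be learned from the data has long been disputed. We determine the minimax rate. With $n$ observations of each kind and an $s$-sparse coefficient vector in $\mathbb R^p$ of bounded norm $\tau$, the rate for $\pi$ is $\min\{1,(n^{-1/2}+s\log p/n)/\tau^2\}$. For strong signals the cost of dimension decays exponentially in $\tau$. One polynomial-time algorithm attains these rates with no bound on the signal and no initial estimate. It also recovers the direction of the coefficient vector at the rate that would be optimal if every response were observed. Hence there is a range of signals in which the direction can be learned optimally but no method can learn the prevalence. For bounded signals we also treat discrete covariates and misspecification.

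## 1 Introduction

Many studies record where something occurs but never where it does not. The analyst then has positive cases together with an unlabeled background sample, which is called *presence-only* or *positive and unlabeled* (PU) data. Song and Raskutti (2020) introduced PUlasso for sparse logistic regression in this setting. They proved that its stationary points in a bounded region have squared error of order $s\log p/n$.

PUlasso takes the fraction $\pi$ of positives in the population as an input. Measuring $\pi$ usually requires the negative responses that are missing. In this paper we ask what can be learned when $\pi$ is unknown.

### 1.1 Motivating application: Species distributions

Ecologists want the probability that a species occupies a site. Without a model, presence-only data determine this probability only up to a constant factor. The logistic model fixes the factor (Lancaster and Imbens, 1996; Lele and Keim, 2006), and Royle et al. (2012) recommended estimating it by maximum likelihood. Ward et al. (2009), Hastie and Fithian (2013) and Phillips and Elith (2013) warned that such estimates are unstable and rest heavily on the model.

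The same issue arises in protein engineering, where Song and Raskutti (2020) relied on a separate experiment for $\pi$. Identifiability alone cannot settle the disagreement. What is needed is the best attainable error as a function of sample size, dimension, signal strength and model error.

### 1.2 Problem setup

Let $x\sim P$ on $\mathbb R^p$ with $p\ge3$, and let $\sigma(t)=1/(1+e^{-t})$. The response satisfies

$$\mathbb P(y=1\mid x)=\sigma(a^*+\theta^{*T}x),\qquad \pi=\mathbb P(y=1).\tag{1}$$

We observe $n_\ell$ independent draws of $x$ given $y=1$ and, independently, $n_u$ draws from $P$. The vector $\theta^*$ has at most $s$ nonzero entries. All of $P,a^*,\theta^*,\pi$ are unknown. Put

$$n=n_\ell\wedge n_u,\qquad \tau=\|\theta^*\|_2>0,\qquad \Lambda=\log(pn),\qquad \delta=\sqrt{s\Lambda/n}.$$

### 1.3 Our contributions

- We show that the minimax error for the prevalence is of order
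$$\min\left\{1,\ \frac{n^{-1/2}+\delta^2e^{-\Theta(\tau)}}{\tau^2\wedge1}\right\}.\tag{2}$$
The upper and lower bounds differ only in constants, one of which is in the exponent. The class of designs includes all well-conditioned log-concave laws with bounded mean, for prevalences bounded away from 0 and 1.
- We give a polynomial-time algorithm that attains (2) for every $\tau>0$. It estimates $\theta^*/\tau$ with error of order $\delta/(\tau\wedge\sqrt\tau)+\delta^2$. This is optimal even when $\pi$ is known and all responses are observed.
- For bounded signals we obtain the same upper bounds for a class of designs that includes binary covariates. A model error $\Delta$ adds $\Delta/\tau^2$ to (2), and for weak signals this term is unavoidable.

Section 2 describes the algorithm. Section 3 discusses earlier work and states the guarantees and lower bounds. All proofs are in the supplementary material.

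**Notation:** We write $a\wedge b$ and $a\vee b$ for the minimum and maximum, and $\bar x=(1,x^T)^T$. The *slope* of a vector in $\mathbb R^{p+1}$ consists of its last $p$ entries. The operator $H$ keeps the $s+1$ entries of largest magnitude and sets the others to zero, and $N(w)=H(w)/\|H(w)\|_2$. For functions, $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to the law $Q$ in Lemma 2.1. Positive constants $c,C$ may change between lines. Unless stated otherwise, they depend only on the constant $K$ in Section 3.1 and on the failure probability $\epsilon$.

## 2 Algorithm

We first reduce the problem to logistic regression with an unknown ceiling. We then fit the coefficients at trial values of the ceiling and choose among those values by pairwise tests.

### 2.1 Prior approach: Pooling with a known prevalence

Toss $n$ fair coins $z_i$. Let $x_i$ be the next unused positive point if $z_i=1$, and the next unused unlabeled point otherwise. The following is a restatement of the likelihood in Ward et al. (2009).

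**Lemma 2.1.** *The pairs $(x_i,z_i)$ are i.i.d. The law $Q$ of $x_i$ is the average of $P$ and the law of the positives. With $q_{\gamma,\beta}(x)=\gamma\sigma(\beta^T\bar x)$,*

$$q^*(x):=\mathbb P(z=1\mid x)=q_{\gamma^*,\beta^*}(x),\qquad \gamma^*=\frac1{1+\pi},\qquad \beta^*=\Big(a^*+\log\frac{1+\pi}{\pi},\ \theta^*\Big).$$

PUlasso maximizes a penalized likelihood of this form with the ceiling $\gamma^*\in[1/2,1]$ given. Estimating $\pi$ is equivalent to estimating $\gamma^*$.

### 2.2 Fitting the coefficients at a trial prevalence

Let $\varphi_L(t)=L^{-1}\log(1+e^{Lt})$. Given a center $\bar w$, a radius $r$, a width $b$ and $m$ unused pairs, let $\hat w$ solve

$$\begin{aligned}&\text{minimize}\quad \frac1m\sum_{i=1}^m\mathbf 1\{|\bar w^T\bar x_i|\le b\}\big(\gamma\varphi_L(w^T\bar x_i)-z_iw^T\bar x_i\big)\\ &\text{subject to}\quad\|w-\bar w\|_2\le r,\qquad \|w-\bar w\|_1\le2\sqrt s\,r.\end{aligned}\tag{3}$$

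This is a convex surrogate loss of the kind studied by du Plessis et al. (2015) and Song et al. (2020). Restriction to a shrinking band comes from margin-based learning (Balcan et al., 2007; Awasthi et al., 2017). Zhang (2018) combined that idea with $\ell_1$ constraints and hard thresholding.

Below, $M,r_1,v_0$ and the numbered $T_j,c_j,C_j$ are constants chosen in the proofs. The value of $M$ may differ between calls.

> **Algorithm 1 (bounded signal).** Input: $\gamma,T$.
>
> Set $L=1$, $b=\infty$, $\bar w=0$ and $r=T$. While $m=\lceil Ms\Lambda/r^2\rceil$ unused pairs remain, solve (3), set $\bar w\leftarrow H(\hat w)$ and halve $r$. Output $\bar w$.

> **Algorithm 2 (strong signal).** Input: $\gamma$ and $L\ge1$.
>
> 1. On half of the available pairs, solve (3) with $\bar w=0$, $r=1$, $b=\infty$ and the extra constraint $m^{-1}\sum_i(z_i-\gamma/2)w^T\bar x_i\ge c_1$. If this is infeasible, output 0. Otherwise set $\bar w\leftarrow N(\hat w)$ and $r=r_1$.
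> 2. Put $b=C_1(r+1/L)$ and $m=\lceil Ms\Lambda b/r^2\rceil$. If $m$ unused pairs remain, solve (3), set $\bar w\leftarrow N(\hat w)$, halve $r$ and repeat this step. Otherwise output $L\bar w$.

### 2.3 Estimating the prevalence

The information about $\gamma^*$ lies in the curvature of $1/q^*$. The next lemma is a quantitative four-point version of the classical three-point formula for the ceiling of a logistic curve (Pearl and Reed, 1920).

**Lemma 2.2.** *Let $\gamma,\gamma'\in[1/2,1]$. Suppose $u_1+u_4=u_2+u_3$, $u_1'+u_4'=u_2'+u_3'$ and $\max_j|u_j|\le T$. Then, for a constant $C_T$,*

$$|\gamma-\gamma'|\,\big|e^{-u_1}+e^{-u_4}-e^{-u_2}-e^{-u_3}\big|\le C_T\sum_{j=1}^4|\gamma\sigma(u_j)-\gamma'\sigma(u_j')|.$$

For weak signals, this lemma turns a fit with error $\delta$ into a prevalence error of $\delta/\tau^2$. To reach (2), we linearize the model around each fit. The linearized models are convex sets, and their approximation error is only $\delta^2$. Two convex sets can be tested against each other by one linear statistic, whose noise is of order $n^{-1/2}$ in any dimension.

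Let $\Gamma(\eta)=\{1,1-\eta,1-2\eta,\dots\}\cap[1/2,1]$. Take a set $S\subseteq\mathbb R^p$, a compact convex set $D\subset\mathbb R^{p+1}$ and functions $f_\gamma,g_\gamma$, and define

$$\mathcal K_\gamma=\{x\mapsto\mathbf 1_S(x)\,(f_\gamma(x)+g_\gamma(x)\,d^T\bar x):d\in D\}.$$

On $m$ fresh pairs write $\langle h,k\rangle=m^{-1}\sum_ih_ik(x_i)$. For $\gamma<\gamma'$ in $\Gamma(\eta)$, choose $h\in[-1,1]^m$ to maximize

$$\min_{k\in\mathcal K_\gamma}\langle h,k\rangle-\max_{k\in\mathcal K_{\gamma'}}\langle h,k\rangle.\tag{4}$$

We say $\gamma$ *beats* $\gamma'$ if $m^{-1}\sum_ih_i\mathbf 1_S(x_i)z_i$ exceeds the average of the minimum and the maximum in (4). Otherwise $\gamma'$ beats $\gamma$. The *tournament* returns a grid point that minimizes the largest distance to a point that beats it. The selection rule is that of Birgé (2006), and the tests are in the spirit of Goldenshluger et al. (2015).

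> **Algorithm 3.** Split the pairs into six nearly equal parts.
>
> 1. On part 1, run Algorithm 1 with $T=T_0$ for each $\gamma\in[1/2,1]\cap n^{-2}\mathbb Z$. Also run Algorithm 2 for each such $\gamma$ and each $L\in[1,n^2]\cap n^{-2}\mathbb Z$. Each output $\beta$ gives a candidate $q_{\gamma,\beta}$.
> 2. On part 2, select the candidate $\tilde q=q_{\tilde\gamma,\tilde\beta}$ with the least squared error. Let $\tilde\theta$ be its slope, $\tilde\tau=\|\tilde\theta\|_2$ and $\tilde u=\tilde\beta^T\bar x$.
> 3. On part 3, let $\hat v$ be the average of $|\tilde q(x)-\tilde q(x')|$ over disjoint pairs of points.
> 4. Compute $\hat\gamma$ by the first case that applies.
>    - **Case I:** $\hat v\le v_0$ or $\tilde\tau\le T_2$. Let $\eta=1/(\sqrt n\,\hat v^2)$. For $\gamma\in\Gamma(\eta)$, obtain $\beta_\gamma$ from Algorithm 1 on part 4 with $T=T_3$. Run the tournament on part 5 with $S=\mathbb R^p$, $f_\gamma=q_{\gamma,\beta_\gamma}$, $g_\gamma=\gamma\sigma'(\beta_\gamma^T\bar x)$ and $D=\{\|d\|_2\le C_2\delta,\ \|d\|_1\le2C_2\sqrt s\,\delta\}$.
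>    - **Case II:** $\tilde\tau\le\delta^{-1/4}$. Run the tournament on part 5 with $\eta=n^{-1/2}$, $S=\{\tilde u\ge\tilde\tau/(32K)\}$, $f_\gamma=\gamma\sigma(\tilde u)$, $g_\gamma=\tilde\gamma\sigma'(\tilde u)$ and $D=\{\|d\|_1\le C_2\sqrt s\,\tilde\tau^2\delta\}$.
>    - **Case III:** otherwise. Let $S$ be the region where $\tilde\theta^Tx$ exceeds its empirical $(1-c_2/2)$-quantile on part 4. Let $\hat\gamma$ be the mean of the $z_i$ with $x_i\in S$ in part 5, clipped to $[1/2,1]$.
> 5. Output $\tilde q$, $\tilde\theta$ and $\hat\pi=1/\hat\gamma-1$.

### 2.4 Run time

The algorithm solves $O(n^6\log n)$ convex programs of polynomial size. An optimization error of $n^{-3}$ affects none of the bounds below, so the number of arithmetic operations is polynomial in $n$ and $p$. We have not tried to reduce the exponent, and we do not propose this version as practical software.

## 3 Statistical Guarantee

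In fixed dimension, likelihood estimators of $\pi$ have been studied by Lancaster and Imbens (1996), Łazęcka et al. (2021) and Liu et al. (2024), and under additive models by Sang et al. (2025). Model-free methods instead require that the positives can be nearly isolated somewhere in the covariate space (Blanchard et al., 2010; Garg et al., 2021). We know of no earlier minimax result for $\pi$ in model (1) that tracks the signal strength or allows $p\gg n$. Yang and Wu (2026) study minimax risk near nonidentification, including that of a sparse coefficient vector in a logistic problem with nuisance parameters.

In high dimensions, Zheng and Raskutti (2023) extend the PUlasso analysis to several classes. Dai et al. (2022) avoid $\pi$ by fitting an unknown monotone link and obtain an $n^{-1/3}$ rate for the coefficients. For fully labeled Gaussian data, the effect of signal strength on estimating the direction was worked out by Hsu and Mazumdar (2024), Kuchelmeister and van de Geer (2024) and Matsumoto and Mazumdar (2025). The expression $n^{-1/2}+s\log p/n$ is familiar from inference on one regression coefficient (Cai and Guo, 2017). Our lower bound adapts the sparse mixture method used there.

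### 3.1 Assumptions

The assumptions concern the pooled law $Q$. The algorithm is given $s$ and a constant $K\ge1$.

**Assumption 1.** For every unit vector $v\in\mathbb R^{p+1}$, $\ Ee^{|v^T\bar x|/K}\le2$ and $E(v^T\bar x)^2\ge1/K$.

This is the usual tail and eigenvalue condition. It does not identify $\pi$. For example, with one active binary covariate, $q^*$ takes two values but has three parameters. We therefore add one of two conditions.

**Assumption 2.** For every three-dimensional subspace $V$, the projection of $x$ onto $V$ has a density $f_V(\xi)\le Ke^{-\|\xi\|_2/K}$. If $\theta^*\in V$, then $f_V\ge1/K$ on some ball of radius $1/K$ whose center $\xi_V$ satisfies $|\beta^{*T}\bar\xi_V|\le K$.

Similar conditions on low-dimensional projections are used in learning halfspaces (Diakonikolas et al., 2020). Assumption 2 puts no upper or lower bound on $\tau$.

**Proposition 3.1.** *Let $P_0$ be log-concave, with mean of norm at most $K'$ and covariance eigenvalues in $[1/K',K']$. Suppose $1/K'\le dP/dP_0\le K'$ and $1/K'\le\pi\le1-1/K'$. Then Assumptions 1 and 2 hold with $K$ depending only on $K'$.*

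**Assumption 3.** The coordinates can be split into sets $A$ and $B$ with $\|\theta_A^*\|_2\wedge\|\theta_B^*\|_2\ge\tau/K$, such that $1/K\le dQ/d(P_A\otimes P_B)\le K$ for some product law $P_A\otimes P_B$.

Assumption 3 allows discrete covariates. The algorithm does not need to know the split.

### 3.2 Guarantee

If an estimated slope is zero, its direction is taken to be an arbitrary unit vector.

**Theorem 3.1.** *Fix $\epsilon\in(0,1)$. Suppose model (1) and Assumptions 1 and 2 hold, and $\delta\le c$. With probability at least $1-\epsilon$, Algorithm 3 satisfies:*

*(a)* $\ \|\tilde q-q^*\|_2\le C\delta$;

*(b)* $\ \displaystyle\Big\|\frac{\tilde\theta}{\tilde\tau}-\frac{\theta^*}{\tau}\Big\|_2\le C\Big(\frac{\delta}{\tau\wedge\sqrt\tau}+\delta^2\Big)$;

*(c) if also $\delta^2\log n\le c$, then* $\ \displaystyle|\hat\pi-\pi|\le C\,\frac{n^{-1/2}+\delta^2e^{-c\tau}}{\tau^2\wedge1}$.

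For bounded signals we use a shorter procedure. Omit Algorithm 2 from step 1 and always use Case I. Then run Algorithm 1 on part 6 with $\gamma=1\wedge(\hat\gamma+C_3\delta/\hat v^2)$ and $T=T_3$, and call the resulting slope $\hat\theta$.

**Theorem 3.2.** *Drop model (1), and suppose only that $q^*=\mathbb P(z=1\mid\cdot)$ satisfies $\|q^*-q_{\gamma^*,\beta^*}\|_2\le\Delta$. Here $\gamma^*=1/(1+\pi)$, $\|\beta^*\|_2\le K$, and the slope $\theta^*$ of $\beta^*$ is $s$-sparse. Let Assumption 1 and either Assumption 2 or Assumption 3 hold, and let $\Delta\le\delta\le c$. With probability at least $1-\epsilon$, the shorter procedure satisfies*

$$|\hat\pi-\pi|\le C\,\frac{n^{-1/2}+\delta^2+\Delta}{\tau^2},\qquad \Big\|\frac{\hat\theta}{\|\hat\theta\|_2}-\frac{\theta^*}{\tau}\Big\|_2\le C\frac\delta\tau.$$

Let $\mathcal P(\tau)$ be the class of models (1) that satisfy Assumptions 1 and 2 and have $\|\theta^*\|_0\le s$ and $\tau\le\|\theta^*\|_2\le2\tau$.

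**Theorem 3.3.** *Let $K$ exceed an absolute constant and fix $\nu>0$. Suppose $2\le s\le p^{1/2-\nu}$, $p\ge n^\nu$, $n_\ell\vee n_u\le n/\nu$ and $\delta\le c$, where constants now depend only on $\nu$. Then for every $\tau>0$:*

*(a) Every estimator of $\pi$ has, for some model in $\mathcal P(\tau)$ and with probability at least $1/4$, error at least*
$$c\min\Big\{1,\ \frac{n^{-1/2}+\delta^2e^{-7\tau}}{\tau^2\wedge1}\Big\}.$$

*(b) In the same sense, every estimator of $\theta^*/\|\theta^*\|_2$ has error at least $c\min\{1,\delta/(\tau\wedge\sqrt\tau)+\delta^2\}$. This holds even if $P$ and $\pi$ are known and all responses are observed.*

*(c) If $\tau\le c$ and $\Delta>0$, some model in $\mathcal P(\tau)$ and some model with error at most $\Delta$, in the sense of Theorem 3.2, generate identically distributed data but have prevalences at least $c\min\{1,\Delta/\tau^2\}$ apart.*

We make several remarks about these results.

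- **Two thresholds.** Let $\delta\to0$ with $\tau$ bounded, in the regime of Theorem 3.3. The direction can be estimated consistently if and only if $\tau^2\gg s\log p/n$. The prevalence can be estimated consistently if and only if $\tau^2\gg n^{-1/2}+s\log p/n$. The thresholds separate when $s\log p\ll\sqrt n$.
- **Probability of presence.** Under (1), $\mathbb P(y=1\mid x)=\pi q^*/(1-q^*)$. If $\pi\ge1/K$, this is Lipschitz in $(\pi,q^*)$, so a clipped plug-in estimate has $L^2$ error $O(\delta+|\hat\pi-\pi|)$. Conversely, averaging any estimate of this function over fresh unlabeled points estimates $\pi$. The second threshold therefore also governs the question in Section 1.1.
- **Variable selection.** Let $\psi$ be the bound in Theorem 3.1(b). Among the coordinates with $|\theta_j^*|/\tau\ge t\psi/\sqrt s$, the $(s+1)$-sparse vector $\tilde\theta$ misses at most $s/t^2$.
- **The dispute.** Each side describes one regime. For weak signals, accuracy $\alpha$ for $\pi$ needs at least order $1/(\alpha^2\tau^4)$ observations, and a model error of order $\tau^2$ makes accurate estimation impossible. If the model holds and $\tau\ge C\log n$, then $\pi$ is estimable at rate $n^{-1/2}$ even when $s\log(pn)$ is as large as $cn/\log n$.

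## 4 Conclusion

We found the minimax rate for the prevalence in sparse presence-only logistic regression and attained it in polynomial time. An unknown prevalence does not change the rate for the direction of the coefficients.

Several questions remain. We have not identified the constant in the exponent of (2), and our lower bounds require $s\le p^{1/2-\nu}$. We do not treat group sparsity, prevalences tending to one, or positives sampled with a bias. The paper is theoretical and reports no experiments.

---

# SUPPLEMENTARY MATERIAL

## S1 Proofs for results in Section 2

### S1.1 Proof of Lemma 2.1

The pairs are i.i.d. by construction. The positives have density $\sigma(a^*+\theta^{*T}x)/\pi$ with respect to $P$. Bayes' rule gives $1/q^*(x)=1+\pi+\pi e^{-a^*-\theta^{*T}x}$, which is the stated formula. ∎

### S1.2 Proof of Lemma 2.2

Put $\omega_j=(1+e^{-u_j})/\gamma$ and $\omega_j'=(1+e^{-u_j'})/\gamma'$, and define

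$$F(\omega)=(\omega_1-1/\gamma')(\omega_4-1/\gamma')-(\omega_2-1/\gamma')(\omega_3-1/\gamma').$$

The two linear relations give $F(\omega')=0$ and

$$F(\omega)=\gamma^{-1}(1/\gamma-1/\gamma')\,(e^{-u_1}+e^{-u_4}-e^{-u_2}-e^{-u_3}).$$

Suppose the sum in the lemma is at most $\sigma(-T)/4$. Then all $\omega_j,\omega_j'$ lie in $[1,4/\sigma(-T)]$, where $F$ is Lipschitz in the reciprocals of its arguments. This gives the claim. If the sum is larger, the claim holds because its left side is at most $2e^T$. ∎

## S2 Proofs for results in Section 3

We analyze each step conditionally on the data used before it. The condition $\delta\le c$ makes $n$ large, so we may discard events of probability $O(n^{-1}\log n)$. We write $u=\beta^{*T}\bar x$.

### S2.1 Useful inequalities and technical lemmas

We use two published results in addition to standard concentration and testing inequalities.

**Theorem A** (Ledoux and Talagrand, 1991, Lemma 6.3 and Theorem 4.12). *Let $X_i$ be i.i.d. and let $e_i$ be independent random signs. Suppose $\phi(\cdot,X)$ is 1-Lipschitz and vanishes at 0. For a class of functions $t$ and $\lambda>0$,*

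$$E\exp\Big(\lambda\sup_t\Big|\sum_i\{\phi(t(X_i),X_i)-E\phi(t(X_i),X_i)\}\Big|\Big)\le E\exp\Big(4\lambda\sup_t\Big|\sum_ie_it(X_i)\Big|\Big).$$

**Theorem B** (Lovász and Vempala, 2007; Klivans et al., 2009). *There are absolute constants such that every log-concave density on $\mathbb R^3$ with mean zero and identity covariance is at most $Ce^{-\|\xi\|_2/C}$ everywhere and at least $c$ for $\|\xi\|_2\le c$.*

We also use two elementary facts.

**(F1)** Under Assumption 1, the Paley–Zygmund inequality gives $|v^T\bar x|\ge c\|v\|_2$ with probability at least $c$. By the tail bound, this remains true if we also require a fixed number of linear forms with bounded coefficient norms to be at most a large constant in absolute value.

**(F2)** On a fraction $c$ of any box in at most three dimensions, the absolute value of an affine function is at least $c$ times its maximum over the box.

Put $\ell_0=1/(4K)$ and $T_1=8K^2$.

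**Lemma S1.** *Let Assumption 2 hold.*

*(a) If the slope of $w$ has norm bounded below by a constant, then for $g\ge0$ and integers $k\ge0$,*
$$E\big[g(w^T\bar x)\,|d^T\bar x|^k\big]\le C^{k+1}k!\,\|d\|_2^k\int g.$$

*(b) Each three-dimensional $V\ni\theta^*$ has orthonormal coordinates $\xi$, centered at a point of bounded norm, in which $u=u_0+\tau\xi_1$ with $|u_0|\le K$ and $f_V\ge1/K$ on $[-\ell_0,\ell_0]^3$. If $\tau\ge T_1$, we can take $u_0=0$. Also $\|\beta^*\|_2\le C(1+\tau)$.*

*Proof.* For (a), project onto a subspace containing both slopes. Integrate the density bound first over the two directions orthogonal to the slope of $w$.

For (b), the two density bounds force $\|\xi_V\|_2\le C$, which bounds the intercept. If $\tau<T_1$, center the coordinates at $\xi_V$. Otherwise move the center by at most $K/\tau\le1/(2K)$ onto $\{u=0\}$. In both cases the cube lies inside the ball. ∎

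We call $[-\ell_0,\ell_0]^3$ *the cube*. Each time we use it, at most two slopes other than $\theta^*$ are involved, and $V$ is chosen to contain them. Fix $T_0\ge K$ so that $\|\beta^*\|_2>T_0$ implies $\tau\ge T_1$ and $\tau\ge c\|\beta^*\|_2$.

For a target $w^\circ$, define

$$B_L(t',t)=\int_t^{t'}\{\sigma(Lv)-\sigma(Lt)\}\,dv\ge0,\qquad \mathcal E(w)=E\big[\mathbf 1\{|\bar w^T\bar x|\le b\}\,B_L(w^T\bar x,w^{\circ T}\bar x)\big].$$

**Lemma S2.** *Let Assumption 1 hold, let $w^\circ$ be feasible for (3), and put $q^\circ=q_{\gamma,Lw^\circ}$. Suppose $E[\mathbf 1\{|\bar w^T\bar x|\le b\}|\bar x_j|^k]\le\mu C^kk!$ for all $j$ and $k\ge2$, where $\mu m\ge\Lambda$. With probability at least $1-1/n$,*

$$\mathcal E(\hat w)\le Cr\big(\sqrt{\mu s\Lambda/m}+\|q^*-q^\circ\|_2\big).$$

*The bound remains valid under extra constraints that $w^\circ$ satisfies.*

*Proof.* Let $Z$ be the largest deviation between the empirical and expected values of the loss at $w$ minus the loss at $\bar w$, over the feasible set of (3). The map $t\mapsto\gamma\varphi_L(t)-zt$ is 1-Lipschitz. By Theorem A and the $\ell_1$ constraint, for $0<\lambda\le c$,

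$$E\exp\Big(\frac{\lambda mZ}{8\sqrt s\,r}\Big)\le E\exp\Big(\lambda\Big\|\sum_ie_i\mathbf 1\{|\bar w^T\bar x_i|\le b\}\bar x_i\Big\|_\infty\Big)\le2(p+1)e^{Cm\mu\lambda^2}.$$

Taking $\lambda=c\sqrt{\Lambda/(m\mu)}$ gives $Z\le Cr\sqrt{\mu s\Lambda/m}$ with the stated probability.

The expected loss at $w$ minus that at $w^\circ$ equals

$$\gamma\mathcal E(w)+E\big[\mathbf 1\{|\bar w^T\bar x|\le b\}(q^\circ-q^*)(w-w^\circ)^T\bar x\big].$$

At $\hat w$ this is at most $2Z$. The Cauchy–Schwarz inequality completes the proof. ∎

**Lemma S3.** *(a) Let Assumption 1 hold, $L=1$, $b=\infty$ and $\|w\|_2,\|w^\circ\|_2\le3T$. Then $\mathcal E(w)\ge c_T\|w-w^\circ\|_2^2$.*

*(b) Let Assumption 2 hold, $\|\beta^*\|_2>T_0$ and $w^\circ=\beta^*/\|\beta^*\|_2$. Suppose $L\ge1$, $r\le1$, $\|\bar w-w^\circ\|_2\le r$, $\|w-w^\circ\|_2\le2r$ and $b\ge C_1(r+1/L)$. Then $\mathcal E(w)\ge c\operatorname{dist}(w,\mathbb Rw^\circ)^2$.*

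*Proof.* For bounded arguments, $B_1(t',t)\ge c(t'-t)^2$. Part (a) follows from (F1).

For (b), on the cube $t:=w^{\circ T}\bar x=\alpha\xi_1$ with $c\le\alpha\le1$. Write $w^T\bar x=\lambda t+h(\xi_2,\xi_3)$ with $h$ affine. Then $|\lambda|\le C$ and $|h|\le Cr$. Since $h=(w-\lambda w^\circ)^T\bar x$, (F2) gives $|h|\ge c\operatorname{dist}(w,\mathbb Rw^\circ)$ for a constant fraction of $(\xi_2,\xi_3)$.

Fix such a pair and consider $|t|\le c'(|h|\vee L^{-1})$. For small $c'$, these points lie in the cube and have $|\lambda t|\le(|h|\vee L^{-1})/2$. They also lie in the band when $C_1$ is large, because $|\bar w^T\bar x|\le|t|+Cr$.

If $L|h|\ge1$, restrict to $t$ of sign opposite to $h$. Then

$$B_L(\lambda t+h,t)\ge\int_0^{|h|/2}\{\sigma(Lv)-1/2\}\,dv\ge c|h|$$

on an interval of length $c'|h|$. If $L|h|<1$, then $B_L(\lambda t+h,t)\ge cL((\lambda-1)t+h)^2$ on a symmetric interval of length $2c'/L$. In both cases the integral over $t$ is at least $ch^2$. Now integrate over $(\xi_2,\xi_3)$. ∎

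### S2.2 Proof of Proposition 3.1

The ratio $dQ/dP_0$ is bounded above and below, and $u$ differs from $a^*+\theta^{*T}x$ by a bounded constant. It therefore suffices to check the density bounds for $P_0$.

Projections of $P_0$ are log-concave. Theorem B gives the upper bound, and a lower bound on a ball around the projected mean $m_V$. Assumption 1 follows from the upper bound and the conditions on the mean and covariance.

If $|u(m_V)|\le C$, take $\xi_V=m_V$. Suppose instead that $u(m_V)<-C$; the other case is symmetric. Since $\pi\ge1/K'$, the halfspace $\{u\ge-C\}$ has mass at least $c$ when $C$ is large. By the upper density bound, it contains a point $\xi'$ of bounded norm, at distance at least $c$ from its boundary, where the density is at least $c$.

By log-concavity, the density is at least $c$ on the convex hull of $\xi'$ and the ball around $m_V$. This hull contains a ball of constant radius around the point where the segment from $m_V$ to $\xi'$ meets $\{u=-C\}$. ∎

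### S2.3 Proof of Theorem 3.1(a) and (b)

If $\bar w$ and $w^\circ$ are $(s+1)$-sparse and within distance $r$, then $w^\circ$ is feasible for (3). For such $w^\circ$ we have $\|H(w)-w^\circ\|_2\le2\|w-w^\circ\|_2$. If $w^\circ$ is also a unit vector, then

$$\|N(w)-w^\circ\|_2\le4\|w-\lambda w^\circ\|_2/\lambda\qquad\text{for all }\lambda>0.\tag{S1}$$

**Lemma S4.** *Let Assumption 1 hold. Suppose $\beta^\circ$ is $(s+1)$-sparse, $\|\beta^\circ\|_2\le T$ and $\|q^*-q_{\gamma,\beta^\circ}\|_2\le C_0\delta$. With probability $1-O(n^{-1}\log n)$, Algorithm 1 returns a vector within $C\delta$ of $\beta^\circ$. Here $M$ and $C$ depend also on $T$ and $C_0$.*

*Proof.* We show that $\|\bar w-\beta^\circ\|_2\le r$ at every stage. This holds initially. Since $\delta\le\sqrt{s\Lambda/m}\le r/\sqrt M$, Lemma S2 with $\mu=1$ and Lemma S3(a) give $\|\hat w-\beta^\circ\|_2^2\le Cr^2/\sqrt M$. For large $M$ this is at most $r^2/16$, so the thresholded vector is within $r/2$.

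The sample sizes grow geometrically. The loop therefore stops only when $m\ge cn$, that is, when $r\le C\delta$. ∎

**One candidate is within $C\delta$ of $q^*$.** If $\|\beta^*\|_2\le T_0$, apply Lemma S4 at the grid point nearest to $\gamma^*$.

Otherwise let $w^\circ=\beta^*/\|\beta^*\|_2$. Take grid points $\gamma$ and $L$ nearest to $\gamma^*$ and $\|\beta^*\|_2\wedge n^2$, and put $q^\circ=q_{\gamma,Lw^\circ}$. Then $\|q^*-q^\circ\|_1\le Cn^{-2}$. When $\|\beta^*\|_2>n^2$, this uses $Ee^{-n^2|w^{\circ T}\bar x|}\le Cn^{-2}$ from Lemma S1(a). Hence $\|q^*-q^\circ\|_2\le C/n$.

Consider step 1 of Algorithm 2, and let $v=E[(q^\circ-\gamma/2)\bar x]$. We have $\|v\|_2\le C$. Integrating over the cube gives $v^Tw^\circ\ge2c_1$, which defines $c_1$. By Bernstein's inequality, the left side of the extra constraint is within $C\delta$ of $v^Tw$ whenever $\|w\|_1\le2\sqrt s$. So $w^\circ$ is feasible and $v^T\hat w\ge c_1/2$.

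Lemmas S2 and S3(b) give $\hat w=\lambda w^\circ+e$ with $\|e\|_2\le C\sqrt\delta$. The bound on $v^T\hat w$ then forces $\lambda\ge c$. By (S1), $\|\bar w-w^\circ\|_2\le r_1$. We take $r_1\le1/4$ small enough that all vectors within $r_1$ of $w^\circ$ have slopes bounded away from zero.

In step 2, suppose $\|\bar w-w^\circ\|_2\le r$. Lemma S1(a) allows $\mu=b$ in Lemma S2, and $m\le n$ implies $r\ge M/n$. Therefore

$$\operatorname{dist}(\hat w,\mathbb Rw^\circ)^2\le Cr\big(\sqrt{bs\Lambda/m}+1/n\big)\le Cr^2/\sqrt M.$$

Since $\hat w^Tw^\circ\ge1/2$, (S1) shows that the next center is within $r/2$ for large $M$.

The sample sizes again grow geometrically. At termination $r^2\le C\delta^2(r+1/L)$, so $r\le C(\delta^2+\delta/\sqrt L)$. Differentiating along the segment from $w^\circ$ to $\bar w$ and using Lemma S1(a), we obtain

$$\|q_{\gamma,L\bar w}-q^\circ\|_1\le Cr,\qquad \|q_{\gamma,L\bar w}-q^\circ\|_2^2\le CLr^2.$$

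The squared $L^2$ distance is thus at most $C\min\{r,Lr^2\}\le C\delta^2$.

**Selection.** For a candidate $f$, the bounded variable $(z-f)^2-(z-q^*)^2$ has mean $\|f-q^*\|_2^2$ and variance at most four times its mean. Bernstein's inequality over the $O(n^6)$ candidates gives

$$\|\tilde q-q^*\|_2^2\le3\min_f\|f-q^*\|_2^2+C\frac{\log n}{n}\le C\delta^2.$$

This proves (a).

**Direction.** Let $A=\|\theta^*/\tau-\tilde\theta/\tilde\tau\|_2>0$ and $v=(\theta^*/\tau-\tilde\theta/\tilde\tau)/A$. Then $\tilde\theta^Tv\le0$ and $\theta^{*T}v=\tau A/2$. Translation by $\ell_0v/2$ therefore does not increase $\tilde q$, while it increases $u$ by $h=\ell_0\tau A/4$. For $\xi\in[-\ell_0/2,\ell_0/2]^3$,

$$|\tilde q-q^*|(\xi)+|\tilde q-q^*|(\xi+\ell_0v/2)\ge\gamma^*\{\sigma(u+h)-\sigma(u)\}.$$

We square and integrate. If $\tau\le T_1$, the arguments are bounded and we get $\delta^2\ge c\tau^2A^2$. If $\tau>T_1$, restrict to $-(h\vee1)/2\le u\le0$, where the right side is at least $c(h\wedge1)$. This gives $\delta^2\ge c\min\{\tau A^2,A\}$. Both cases imply (b). ∎

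### S2.4 Distances between models with different prevalences

**Lemma S5.** *Let Assumption 1 hold. The constants here depend also on $T$.*

*(a) Suppose $\|\beta^*\|_2\le T$ and $\gamma^*\le\gamma\le1$. There is $\beta^\circ$ with $\|\beta^\circ\|_2\le2T+2$ and slope $\lambda\theta^*$, where $c\le\lambda\le1$, such that*
$$\|q_{\gamma,\beta^\circ}-q_{\gamma^*,\beta^*}\|_2\le C(\gamma-\gamma^*)\tau^2.$$

*(b) Let $\|\beta\|_2\le T$ have slope $\theta$, let $\beta'$ be arbitrary and let $\gamma,\gamma'\in[1/2,1]$. Then*
$$\|q_{\gamma,\beta}-q_{\gamma',\beta'}\|_1\ge c|\gamma-\gamma'|\times\begin{cases}\|\theta\|_2^2&\text{under Assumption 2,}\\ \|\theta_A\|_2\|\theta_B\|_2&\text{under Assumption 3.}\end{cases}$$

*Proof.* (a) Let $\beta_0^*$ be the intercept. Define $b_\gamma$ by $\gamma\sigma(b_\gamma)=\gamma^*\sigma(\beta_0^*)$, and put $\lambda_\gamma=\sigma(-\beta_0^*)/\sigma(-b_\gamma)$. Then $|b_\gamma|\le T+2$ and $\sigma(-T)\le\lambda_\gamma\le1$.

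For $F(\gamma,t)=\gamma\sigma(b_\gamma+\lambda_\gamma t)$, neither $F(\gamma,0)$ nor $\partial_tF(\gamma,0)$ depends on $\gamma$. The derivative $\partial_\gamma\partial_t^2F$ is bounded uniformly in $t$, because $\sigma'''$ decays exponentially. Hence $|F(\gamma,t)-F(\gamma^*,t)|\le C(\gamma-\gamma^*)t^2$. Substitute $t=\theta^{*T}x$.

(b) Under Assumption 2, let $v=\ell_0\theta/(4\|\theta\|_2)$. Apply Lemma 2.2 at the points $\xi,\ \xi+v,\ \xi+v,\ \xi+2v$. The second difference of $e^{-\beta^T\bar x}$ is at least $c\|\theta\|_2^2$. Integrate over $\xi\in[-\ell_0/2,\ell_0/2]^3$.

Under Assumption 3, draw $x,x'$ independently from $P_A\otimes P_B$. Apply Lemma 2.2 at $(x_A,x_B)$, $(x_A',x_B)$, $(x_A,x_B')$ and $(x_A',x_B')$. Each of these points has law at most $KQ$. The difference in the lemma factors as

$$e^{-\beta_0}\big(e^{-\theta_A^Tx_A}-e^{-\theta_A^Tx_A'}\big)\big(e^{-\theta_B^Tx_B}-e^{-\theta_B^Tx_B'}\big).$$

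The product law satisfies Assumption 1 with a larger constant. By (F1) and independence, with probability at least $c$ all the exponents are bounded and this product is at least $c\|\theta_A\|_2\|\theta_B\|_2$ in absolute value. Take expectations. ∎

**Lemma S6.** *Let Assumption 2 hold and $\tau\ge\tau_0$ for a constant $\tau_0\in(0,1]$. Suppose $e=\|q_{\gamma,\beta}-q_{\gamma^*,\beta^*}\|_1\le c$, and let $\theta$ be the slope of $\beta$.*

*(a) If $\tau e\le c$, then $|\gamma-\gamma^*|\le C\tau e$ and $\|\beta-\beta^*\|_2\le C\tau^2e$.*

*(b) If $\tau\ge T_1$, then $\|\theta\|_2\ge\min\{\tau/10,\ c/e\}$.*

*Proof.* (a) Consider the layer $|\xi_1|\le\ell:=\ell_0\tau_0/\tau$ of the cube. Its volume is of order $1/\tau$, and $u$ is bounded on it. Lemma 2.2 with steps $\ell/2$ along $\xi_1$ gives $|\gamma-\gamma^*|\le C\tau e$ after integration.

On the layer we also have

$$1\wedge|(\beta-\beta^*)^T\bar x|\le C\big(|q_{\gamma,\beta}-q_{\gamma^*,\beta^*}|+|\gamma-\gamma^*|\big).$$

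So the left side has average at most $C\tau e$ there. By (F2), $|(\beta-\beta^*)^T\bar x|\le C\tau e$ throughout the layer. Its maximum over the layer is at least $c\|\beta-\beta^*\|_2/\tau$.

(b) Suppose $\|\theta\|_2<\tau/10$. Put $\ell=\min\{\ell_0/2,1/(10\|\theta\|_2)\}$, so that $\tau\ell\ge1$. Shift points with $\xi_1\in[-2\ell,-\ell]$ by $3\ell$ along $\xi_1$. This changes $q_{\gamma^*,\beta^*}$ by at least $(\sigma(1)-\sigma(-1))/2>0.23$, and changes $q_{\gamma,\beta}$ by at most $0.075$. Hence $e\ge c\ell$. For small $e$ this forces $\|\theta\|_2\ge c/e$. ∎

### S2.5 Analysis of the tournament

**Lemma S7.** *Let Assumption 1 hold and $\eta\ge n^{-1/2}$. Suppose $|f_\gamma|\le1$ and $|g_\gamma|\le G$ on $S$, and $\|d\|_1\le R$ on $D$. Suppose that for some $\gamma^\circ\in\Gamma(\eta)$ and $\kappa,B>0$:*

1. *the $L^1$ distance from $\mathbf 1_Sq^*$ to $\mathcal K_{\gamma^\circ}$ is at most $B$;*
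2. *the $L^1$ distance between $\mathcal K_{\gamma^\circ}$ and each $\mathcal K_\gamma$ is at least $\kappa|\gamma-\gamma^\circ|-B$;*
3. *$GR\sqrt{\Lambda/n}\le B$ and $\kappa\eta\sqrt n\ge c$.*

*Then $|\hat\gamma-\gamma^\circ|\le C(B+n^{-1/2})/\kappa$ with probability at least $1-\epsilon/2$.*

*Proof.* Put $t_\gamma=\kappa|\gamma-\gamma^\circ|$. Call $\gamma$ *far* if $t_\gamma>C'(B+n^{-1/2})$, where $C'$ is large. By the selection rule, it suffices to show that $\gamma^\circ$ beats every far point.

By Markov's inequality, with probability at least $1-\epsilon/8$ the empirical $L^1$ distance from $\mathbf 1_Sq^*$ to $\mathcal K_{\gamma^\circ}$ is at most $8B/\epsilon$.

Fix a far $\gamma$. By condition 2 and the duality of $L^1$ and $L^\infty$, there is a function $|\phi|\le1$ with

$$E[\phi\,(k^\circ-k)]\ge t_\gamma-B\qquad\text{for all }k^\circ\in\mathcal K_{\gamma^\circ},\ k\in\mathcal K_\gamma.$$

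We replace this expectation by an empirical mean. The part involving $f_{\gamma^\circ}-f_\gamma$ changes by at most $t_\gamma/4$, except with probability $2e^{-cnt_\gamma^2}$. For the two linear parts, apply Bernstein's inequality to each coordinate of $\phi\mathbf 1_Sg_\gamma\bar x$ and $\phi\mathbf 1_Sg_{\gamma^\circ}\bar x$. Except with probability $n^{-2}$, these parts change by at most $CGR\sqrt{\Lambda/n}\le CB$, uniformly over $D$. Taking $h_i=\pm\phi(x_i)$ shows that the maximum of (4) is at least $t_\gamma/2$.

The maximizing $h$ depends on the covariates but not on the $z_i$. Given the covariates, Hoeffding's inequality puts the test statistic within $t_\gamma/8$ of $\langle h,\mathbf 1_Sq^*\rangle$, except with probability $2e^{-cnt_\gamma^2}$. Since $8B/\epsilon+t_\gamma/8<t_\gamma/4$, the point $\gamma^\circ$ wins.

On each side of $\gamma^\circ$, the far values of $\sqrt n\,t_\gamma$ exceed $C'$ and are spaced at least $c$ apart. The failure probabilities therefore sum to at most $\epsilon/4$ for large $C'$ and $n$. ∎

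### S2.6 Proof of Theorem 3.1(c)

Since $|\hat\pi-\pi|\le4|\hat\gamma-\gamma^*|$, we bound the error of $\hat\gamma$. We first determine what each case implies about $\tau$.

#### S2.6.1 Which case occurs

Let $v^*=E|q^*(x)-q^*(x')|$ for independent $x,x'$. The Lipschitz property of $\sigma$ and the cube give $c(\tau\wedge1)\le v^*\le C\tau$. Part (a) and Hoeffding's inequality give $|\hat v-v^*|\le C\delta$.

Choose $v_0$ so that $\hat v\le v_0$ implies $\tau\le1$. If $\hat v>v_0$, then $\tau\ge\tau_0$ for a constant $\tau_0$, and Lemma S6 applies to $\tilde q$ with $e\le C\delta$.

Suppose $\hat v>v_0$ and $\tilde\tau\le\delta^{-1/4}$. Lemma S6(b) gives $\tau\le10\delta^{-1/4}$. Lemma S6(a) then gives

$$|\tilde\gamma-\gamma^*|\le C\tau\delta,\qquad\|\tilde\beta-\beta^*\|_2\le C\tau^2\delta\le C\sqrt\delta.\tag{S2}$$

Thus $\tau\le T_2+1$ in Case I, while $\tau\ge T_2-1$ and (S2) hold in Case II. In Case III we have $\tau\ge\delta^{-1/4}/2$, since otherwise Lemma S6(a) would give $\tilde\tau\le\tau+1\le\delta^{-1/4}$.

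#### S2.6.2 Case I

Here $\|\beta^*\|_2\le T$ for a constant $T$, and we set $T_3=2T+2$. We may assume $\tau\ge C'\delta$ for a large $C'$, because otherwise the claim is trivial. Then $c\tau\le\hat v\le C\tau$.

Let $\gamma^\circ$ be the smallest grid point that is at least $\gamma^*$. Lemma S5(a) gives $\beta^\circ$ with

$$\|q_{\gamma^\circ,\beta^\circ}-q^*\|_2\le C\eta\tau^2\le Cn^{-1/2}.$$

By Lemma S4, $\beta^\circ-\beta_{\gamma^\circ}\in D$ for a suitable $C_2$.

Because $\sigma''$ is bounded, for every $\gamma$ and $d\in D$,

$$\|q_{\gamma,\beta_\gamma+d}-f_\gamma-g_\gamma\,d^T\bar x\|_1\le C\delta^2.\tag{S3}$$

This holds whether or not $\beta_\gamma$ is a good fit. Condition 1 of Lemma S7 follows with $B=C(n^{-1/2}+\delta^2)$.

For $d\in D$, the vector $\beta_{\gamma^\circ}+d$ is within $C\delta$ of $\beta^\circ$. It therefore has bounded norm and a slope of norm at least $c\tau$. Lemma S5(b) and (S3) give condition 2 with $\kappa=c\tau^2$.

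Condition 3 holds since $GR\sqrt{\Lambda/n}\le C\delta^2$ and $\kappa\eta\sqrt n=c\tau^2/\hat v^2$. Hence

$$|\hat\gamma-\gamma^*|\le\eta+C\frac{n^{-1/2}+\delta^2}{\tau^2}\le C\frac{n^{-1/2}+\delta^2}{\tau^2}.$$

#### S2.6.3 Case II

Take $\gamma^\circ$ within $n^{-1/2}$ of $\gamma^*$. By (S2), $d^\circ=\beta^*-\tilde\beta$ lies in $D$. Put $G=e^{-\ell_0\tilde\tau/8}$ and $t=d^{\circ T}\bar x$. Both $|\sigma'(v)|$ and $|\sigma''(v)|$ are at most $e^{-v}$, so on $S$,

$$|q^*-\gamma^\circ\sigma(\tilde u)-\tilde\gamma\sigma'(\tilde u)t|\le n^{-1/2}+G\big(|\tilde\gamma-\gamma^*||t|+t^2e^{|t|}\big).$$

By (S2) and Assumption 1, condition 1 holds with $B=n^{-1/2}+C\tau^4\delta^2G$. The first half of condition 3 holds too.

For condition 2 with a constant $\kappa$, it suffices to prove

$$E\big[\mathbf 1_S\,|\sigma(\tilde u)-\sigma'(\tilde u)\,d^T\bar x|\big]\ge c\qquad\text{for all }d\in\mathbb R^{p+1}.\tag{S4}$$

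On the cube, $|\tilde u-\tau\xi_1|\le1$. Let $A_1$ and $A_2$ be the parts of the cube with $\xi_1\in[\ell_0/4,\ell_0/2]$ and $\xi_1\in[3\ell_0/4,\ell_0]$. Both lie in $S$ when $T_2$ is large.

Let $I$ be the Lebesgue integral of the integrand in (S4) over $A_1\cup A_2$. Then $\int_{A_1}\sigma'(\tilde u)|d^T\bar x|\le I+C$. All norms on the affine functions of three variables are equivalent, so $\int_{A_2}|d^T\bar x|\le C\int_{A_1}|d^T\bar x|$. Also $\sup_{A_2}\sigma'(\tilde u)\le Ce^{-\ell_0\tau/4}\inf_{A_1}\sigma'(\tilde u)$. Therefore

$$I\ge\int_{A_2}\sigma(\tilde u)-\int_{A_2}\sigma'(\tilde u)|d^T\bar x|\ge c-Ce^{-\ell_0\tau/4}(I+C).$$

For large $T_2$ this proves (S4). Lemma S7 now gives

$$|\hat\gamma-\gamma^*|\le C\big(n^{-1/2}+\tau^4\delta^2e^{-\ell_0\tau/8}\big)\le C\big(n^{-1/2}+\delta^2e^{-c\tau}\big).$$

#### S2.6.4 Case III

Write $u=\theta^{*T}x-\tau t_0$. The cube gives $Q(u\ge\tau\ell_0/2)\ge c_2:=2\ell_0^3/K$.

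Let $\mathcal A$ be the set where $|(\tilde\theta/\tilde\tau-\theta^*/\tau)^Tx|>\ell_0/6$. Use part (b), Assumption 1 and $\sqrt\tau/\delta\ge\tau\wedge\delta^{-2}$ to get

$$Q(\mathcal A)\le2e^{-c(\tau\wedge\delta^{-2})}\le c_2/4.$$

Hence $Q(\tilde\theta^Tx/\tilde\tau\ge t_0+\ell_0/3)\ge3c_2/4$. The Dvoretzky–Kiefer–Wolfowitz inequality gives $c_2/4\le Q(S)\le5c_2/8$. It follows that $\tilde\theta^Tx/\tilde\tau\ge t_0+\ell_0/3$ on $S$, and so $u\ge\tau\ell_0/6$ on $S\setminus\mathcal A$.

The mean of $z$ on $S$ therefore has bias at most $C(e^{-c\tau}+e^{-c/\delta^2})$. Its sampling error is at most $Cn^{-1/2}$ with probability $1-\epsilon/2$. Since $\tau\ge\delta^{-1/4}/2$, we have $e^{-c\tau}\le C\delta^2e^{-c\tau/2}$. Finally, $e^{-c/\delta^2}\le n^{-1/2}$ when $\delta^2\log n$ is small. This is the only use of that condition. ∎

### S2.7 Proof of Theorem 3.2

Since $\Delta\le\delta$, Lemma S4 and the selection argument give $\|\tilde q-q_{\gamma^*,\beta^*}\|_2\le C\delta$. By (F1), $E|q_{\gamma^*,\beta^*}(x)-q_{\gamma^*,\beta^*}(x')|$ is of order $\tau$. Both claims are trivial when $\tau\le C'\delta$, so we may assume $c\tau\le\hat v\le C\tau$.

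The argument in S2.6.2 now applies with $B=C(n^{-1/2}+\delta^2+\Delta)$. Under Assumption 3, both blocks of the slope of $\beta_{\gamma^\circ}+d$ have norm at least $c\tau$, so Lemma S5(b) again gives $\kappa=c\tau^2$. This proves the first claim.

In particular $|\hat\gamma-\gamma^*|\le C\delta/\tau^2$. For large $C_3$, the value $\gamma$ used on part 6 therefore satisfies $0\le\gamma-\gamma^*\le C\delta/\tau^2$. Lemmas S5(a) and S4 give $\|\hat\theta-\lambda\theta^*\|_2\le C\delta$ for some $\lambda\ge c$. Normalizing proves the second claim. ∎

### S2.8 Proof of Theorem 3.3

Let $\bar n=n_\ell+n_u$ and $k=s-1$. Under the hypotheses, $\bar n$ is of order $n$, and $\bar n\delta^2$ is of order $k\log(p/k)$ and of order $k\log p$. Every logistic model below has $1/2\le\pi\le3/4$ and a design within a factor 2 of a well-conditioned log-concave law with mean zero. Proposition 3.1 therefore gives Assumptions 1 and 2.

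#### S2.8.1 A one-dimensional family and part (c)

Let $P$ be the law of $x=(t,x')$, where $t$ is uniform on $[-1,1]$ and $x'\sim N(0,I_{p-1})$ is independent of $t$. Let $\tau_*$ be a small absolute constant. For $0\le a\le1/2$ define

$$\tau_a=\begin{cases}\tau/(2\sigma(-a)),&\tau\le\tau_*,\\ \tau,&\tau>\tau_*,\end{cases}\qquad \pi_a=E\sigma(a+\tau_at),\qquad \rho_a(t)=\frac{\sigma(a+\tau_at)}{\pi_a}.$$

The null model is $a=0$, with $\pi_0=1/2$. We have $\tau\le\tau_a\le1.4\tau$ and

$$\sup_t|\rho_a(t)-\rho_0(t)|\le Ca(\tau^2\wedge1),\qquad \pi_a-\pi_0\ge\frac{ca}{1\vee\tau}.\tag{S5}$$

For $\tau>\tau_*$ this follows by differentiating in $a$. For $\tau\le\tau_*$, consider $F_a(t)=\sigma(a+\tau_at)/\sigma(a)$. It has value 1 and derivative $\tau/2$ at $t=0$ for every $a$, so $|F_a-F_0|\le Ca\tau^2$. Since $EF_0=1$, $\rho_a=F_a/EF_a$ and $\pi_a=\sigma(a)EF_a$, we obtain (S5).

For (c), take $a=c\min\{1,\Delta/\tau^2\}$. The response function $\rho_a/2$ takes values in $[0,1]$ and has prevalence $1/2$. It generates the same data as the logistic model with prevalence $\pi_a$. By (S5), its pooled regression function $\rho_a/(1+\rho_a)$ is within $\Delta$ of that of the null model.

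#### S2.8.2 The term $n^{-1/2}$ in part (a)

If $\tau\le\tau_*$, compare the null with $a=c\min\{1,1/(\tau^2\sqrt{\bar n})\}$. By (S5), the $\chi^2$ divergence per observation is at most a small constant times $1/\bar n$. The prevalences differ by at least $ca$.

If $\tau>\tau_*$, keep the null coefficients and multiply the design density by $1+c\,\bar n^{-1/2}\operatorname{sign}(t)$. Both likelihood ratios are then within a small constant times $\bar n^{-1/2}$ of 1. The prevalence changes by order $\bar n^{-1/2}$.

In both cases Le Cam's two-point bound gives the claim.

#### S2.8.3 The term $\delta^2$ in part (a)

We hide the change of prevalence behind a sparse perturbation of the coefficients and the design. Put

$$\zeta^2=c\min\{\delta^2e^{-6\tau},\tau^2\},\qquad a=\min\Big\{\frac12,\ \frac{\zeta^2}{\tau^2\wedge1}\Big\}.$$

Let $w\in\mathbb R^{p-1}$ equal $k^{-1/2}$ on a uniformly random set of $k$ coordinates and zero elsewhere. Write $g=w^Tx'$. The alternative indexed by $w$ has response function $\sigma(a+\tau_at+\zeta g)$ and design

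$$dP_w=\{1+h(t)\operatorname{sign}(g)\}\,dP,\qquad h(t)=\frac{\pi_a\rho_0(t)-E_g\,\sigma(a+\tau_at+\zeta g)}{E_g[\sigma(a+\tau_at+\zeta g)\operatorname{sign}(g)]},$$

where $E_g$ integrates over $g\sim N(0,1)$. Its slope is $s$-sparse with norm in $[\tau,2\tau]$.

By (S5) and a second-order expansion in $\zeta$, the numerator of $h$ is $O(\zeta^2)$. The denominator is at least $c\zeta e^{-2\tau}$. So $|h|\le C\zeta e^{2\tau}\le1/2$, and $P_w$ is a valid design.

The definition of $h$ gives

$$E_g\big[\sigma(a+\tau_at+\zeta g)\{1+h(t)\operatorname{sign}(g)\}\big]=\pi_a\rho_0(t).$$

Hence the alternative has prevalence exactly $\pi_a$. Moreover, in both samples $t$ has exactly its null distribution.

Each observation therefore has likelihood ratio $1+\phi(t,g)$ against the null, with $E_g\phi(t,g)=0$. For an unlabeled point, $\phi=h(t)\operatorname{sign}(g)$. For a positive point,

$$\phi=\frac{\sigma(a+\tau_at+\zeta g)\{1+h(t)\operatorname{sign}(g)\}}{\pi_a\rho_0(t)}-1.$$

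Since $\rho_0\ge e^{-\tau}$, in both cases $|\phi|\le C\zeta e^{3\tau}(1+|g|)$.

Let $w'$ be an independent copy of $w$, and let $J$ be the size of the overlap of their supports. Under the null, $x'$ is standard normal and independent of $t$ in both samples. Expanding $\phi(t,\cdot)$ in Hermite polynomials gives

$$E[\phi(t,w^Tx')\,\phi(t,w'^Tx')]\le C\zeta^2e^{6\tau}J/k.$$

Put $\lambda=C\bar n\zeta^2e^{6\tau}/k$. This is at most $\nu\log p$ when the constant in $\zeta^2$ is small. The hypergeometric variable $J$ has moment generating function at most that of the corresponding binomial. The $\chi^2$ divergence of the mixture over $w$ from the null thus satisfies

$$1+\chi^2\le Ee^{\lambda J}\le\exp\Big(\frac{k^2e^\lambda}{p-1}\Big)\le\exp(2p^{-\nu}).$$

This is close to 1, because $p\ge n^\nu$ is large. By (S5), the prevalences differ by at least $c\min\{1,\delta^2e^{-7\tau}/(\tau^2\wedge1)\}$. Together with S2.8.2, this proves (a).

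#### S2.8.4 Part (b)

Take $P=N(0,I_p)$ and $a^*=0$, so that $\pi=1/2$. Let

$$\zeta=c\min\{1,\ \delta/(\tau\wedge\sqrt\tau)+\delta^2\}\le1/2.$$

The Varshamov–Gilbert bound provides $\exp(ck\log(p/k))$ unit $k$-sparse vectors $w\in\mathbb R^{p-1}$ at pairwise distance at least $c$. Put $v_w=(\sqrt{1-\zeta^2},\zeta w)$ and $\theta_w=\tau v_w$.

We compare each model with a reference model whose response function is $\sigma(Lx_1)$. By the symmetry $x\mapsto-x$, a positive observation and a fully labeled observation have the same Kullback–Leibler divergence from the reference. It equals $\mathrm{KL}=E\,B_1(Lx_1,\theta_w^Tx)$. Write $g=w^T(x_2,\dots,x_p)$.

If $\tau\zeta\le1$, take $L=\tau$. Then $|\theta_w^Tx-\tau x_1|\le\tau\zeta(|x_1|+|g|)$. Since $\sigma'(t+t')\le\sigma'(t)e^{|t'|}$,

$$\mathrm{KL}\le\tau^2\zeta^2E\big[\sigma'(\tau x_1)(|x_1|+|g|)^2e^{|x_1|+|g|}\big]\le C\frac{\tau^2\zeta^2}{1\vee\tau}.$$

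If $\tau\zeta>1$, take $L=1/\zeta$ and bound the divergence by the cross-entropy. The signs of $x_1$ and $v_w^Tx$ can differ only when $|x_1|\le2\zeta|g|$. Therefore

$$\mathrm{KL}\le E\log(1+e^{-|x_1|/\zeta})+\frac1\zeta E\Big[|x_1|\big(\mathbf 1\{|x_1|\le2\zeta|g|\}+e^{-\tau|v_w^Tx|}\big)\Big]\le C\zeta.$$

For the last term we used $x_1=\sqrt{1-\zeta^2}\,v_w^Tx+\zeta g'$, where $g'$ is standard normal and independent of $v_w^Tx$.

In both cases $\mathrm{KL}\le C\min\{\tau^2\zeta^2/(1\vee\tau),\ \zeta\}$. When the constant in $\zeta$ is small, $\bar n\,\mathrm{KL}$ is a small multiple of $k\log(p/k)$. The directions $v_w$ are at least $c\zeta$ apart, so Fano's inequality proves (b). ∎
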